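\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Dd}{\mathcal{D}_d}
\newcommand{\Ed}{\mathcal{E}_d}
\newcommand{\Hd}{\mathcal{H}_d}

\title{A short proof of accelerated front propagation for monostable equations with nonlocal diffusion}
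\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Finkelshtein, Kondratiev and Tkachov which locates the accelerating front for monostable equations with nonlocal diffusion in $\X$, $d\geq1$. The upper estimate comes from comparing two chords of a concave function, in place of a multidimensional Kesten bound. The lower estimate comes from one logistic sub-solution and a monotonicity argument, in place of the hair-trigger effect. Integrable and monotone initial conditions are treated together. Several hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Object of study}

We consider, in the space $E:=L^\infty(\X)$, $d\geq1$, the problem
\begin{equation}\label{eq:main}
\partial_t u=Hu,\quad u(\cdot,0)=u_0,\qquad\text{where}\quad Hv:=\ka\,a*v-mv-v\,Gv.
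\end{equation}
Here $\ka,m>0$, the kernel $a$ is a probability density on $\X$, and $G$ is a possibly nonlinear and nonlocal mapping on $E$. In population terms, $\ka a$ describes dispersal of offspring, $m$ is the mortality, and $Gu$ is the extra mortality caused by competition. Solutions are continuous $E$-valued functions of $t\geq0$ which are continuously differentiable for $t>0$. Inequalities in $E$ hold almost everywhere, and $E_\theta^+:=\{v\in E:0\leq v\leq\theta\}$. We assume that, for some $\theta>0$,
\begin{gather}
\beta:=\ka-m>0,\tag{A1}\label{A1}\\
0=G0\leq Gv\leq G\theta=\beta,\qquad v\in E_\theta^+.\tag{A2}\label{A2}
\end{gather}
Thus $0$ and $\theta$ are equilibria, and $\beta$ is the growth rate at $0$. The question is how fast $\theta$ invades $0$ when $a$ or $u_0$ has a heavy tail.

\subsection{Description of results}

For a function $c:\X\to(0,\infty)$, put $\La(t):=\{x\in\X:c(x)\geq e^{-\beta t}\}$. We say that $c$ \emph{describes the front} of $u$ if, for every $\eps\in(0,1)$,
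\begin{align}
&\lim_{t\to\infty}\ \essinf_{x\in\La(t-\eps t)}u(x,t)=\theta,\label{eq:inner}\\
&\lim_{t\to\infty}\ \esssup_{x\notin\La(t+\eps t)}u(x,t)=0.\label{eq:outer}
\end{align}
The function $c$ will be built from a profile $b:\R_+\to(0,\infty)$ in one of two ways:
\begin{align}
c(x)&=b(|x|),\tag{C1}\label{C1}\\
c(x)&=\int_{\Delta(x)}b(|y|)\,dy,\qquad \Delta(x):=\{y\in\X:y_j\geq x_j,\ 1\leq j\leq d\}.\tag{C2}\label{C2}
\end{align}
The profile is taken from a class $\Hd$ of long-tailed, eventually log-convex functions; see Definition~\ref{def:classes}.

Our aim is a simple proof of the main result of \cite{FKT}, Theorem~2.9 there. It is contained in Theorem~\ref{thm:main} below. We first illustrate it with radial data and
\begin{equation}\label{eq:G}
Gv=\beta-\xi g(v)-(1-\xi)\beta\Bigl(1-\frac{a^-*v}{\theta}\Bigr)^k .
\end{equation}
Here $\xi\in[0,1]$, $k\in\mathbb N$, $a^-$ is a probability density, $g$ is Lipschitz on $[0,\theta]$, and
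\begin{equation}\label{eq:Gcond}
g(0)=\beta,\quad g(\theta)=0,\quad 0<g\leq\beta\ \text{ on }(0,\theta),\qquad \ka a\geq(1-\xi)k\beta a^-.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{FKT}}]\label{thm:radial}
Let \eqref{A1}, \eqref{eq:G}, \eqref{eq:Gcond} hold and $u_0\in E_\theta^+$. Let $q_1,q_2:\R_+\to\R_+$ be such that $a(x)=q_1(|x|)$ and $q_2\geq\rho$ on $[0,\rho]$ for some $\rho>0$. Suppose that one of $q_1,q_2$, denoted by $b$, belongs to $\Hd$, and that $q_1+q_2\leq Cb$ for some $C>0$.
\begin{enumerate}
\item If $u_0(x)=q_2(|x|)$, then \eqref{C1} describes the front.
\item If $u_0(x)=\int_{\Delta(x)}q_2(|y|)\,dy$, then \eqref{C2} describes the front.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:rates}
In the case \eqref{C1}, $\La(t)$ is a ball for large $t$. Suppose that, for large $s$, $b(s)$ equals $s^{-d-\nu}$ with $\nu>0$, or $\exp(-s^\gamma)$ with $0<\gamma<1$, or $\exp(-s/\log s)$. Then the radius of the ball is, respectively, $e^{\beta t/(d+\nu)}$, or $(\beta t)^{1/\gamma}$, or $(1+o(1))\beta t\log t$. The last profile is outside the class used in \cite{FKT}; see Remark~\ref{rem:classes}.
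\end{example}

\subsection{Overview of literature}

Acceleration caused by slowly decaying initial data was established by Hamel and Roques \cite{HR} for the Laplacian. Acceleration caused by the kernel was established by Garnier \cite{Gar} for $d=1$ and a local reaction. For the fractional Laplacian, see Cabr\'e and Roquejoffre \cite{CR}.

Finkelshtein, Kondratiev and Tkachov \cite{FKT} obtained \eqref{eq:inner}--\eqref{eq:outer} for all $d$ and general $G$. Their proof relies on two companion papers. The first, \cite{FTk}, develops a multidimensional Kesten bound for a class of regular sub-exponential profiles. The second, \cite{FTh}, derives the hair-trigger effect from Weinberger's theory of recursions \cite{Wei}. For $d=1$, kernels with different tails at $\pm\infty$ and non-zero mean are treated in \cite{FT1}.

A simpler approach, through explicit sub- and super-solutions, was found by Bouin, Garnier, Henderson and Patout \cite{BGHP}. It concerns $d=1$, the reaction $u(1-u)$, symmetric kernels with tails not too close to exponential, and data comparable to the kernel. Recently Hu \cite{Hu} located the level sets up to constant factors, for $d=1$, a local reaction and power-law kernels. These two works give finer information than \eqref{eq:inner}--\eqref{eq:outer}, in narrower settings. We know of no other proof of the theorem of \cite{FKT} in its full generality.

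The proof below uses no result from these papers, but it borrows several ideas. From \cite{FKT} we keep the linear majorant with weights $b^\alpha$, the small sub-solution started from $a*u_0$, and the use of H\"older's inequality to change $\alpha$. The logistic form of the sub-solution is that of \cite{BGHP}. Raising a small lower bound to the equilibrium in a separate step is also standard \cite{CR,FKT,Hu}. Log-convexity is a classical tool for estimating convolutions \cite[Chapter~4]{FKZ}. Weights are flattened by truncation in \cite{FTk}, and a related device appears in work on Wiener's lemma \cite{GL}; we flatten by a shift. The two ingredients which we have not seen elsewhere are Lemma~\ref{le:chord} and Step~2 in Subsection~\ref{subsec:lower}. They take over the roles of \cite{FTk} and \cite{FTh}, respectively.

Section~\ref{sec:assum} states the assumptions and the main theorem, and Section~\ref{sec:scheme} splits it into an upper and a lower estimate. Section~\ref{sec:tools} contains three lemmas on weights. The proofs are completed in Section~\ref{sec:proofs}. The Appendix proves the standard facts about \eqref{eq:main} that we use and checks the assumptions for \eqref{eq:G}.

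\section{Assumptions and general results}\label{sec:assum}

\subsection{Further assumptions}

We keep the numbering of the assumptions in \cite{FKT}; the missing numbers belong to assumptions which we do not need. Suppose that, for some $l,p>0$,
\begin{gather}
\|Gv-Gw\|\leq l\|v-w\|,\qquad v,w\in E_\theta^+,\tag{A3}\label{A3}\\
Nv:=Hv+pv\ \text{ is order preserving on }E_\theta^+.\tag{A4}\label{A4}
\end{gather}
(Our $p$ is $p+m$ in the notation of \cite{FKT}.) Then $N$ is Lipschitz on $E_\theta^+$, with a constant that we denote by $K$, and $0=N0\leq Nv\leq N\theta=p\theta$.

\begin{proposition}\label{prop:basic}
Let \eqref{A1}--\eqref{A4} hold and $u_0\in E_\theta^+$. Then \eqref{eq:main} has a unique solution with values in $E_\theta^+$. It satisfies
\begin{gather}
u(t)=e^{-pt}u_0+\int_0^te^{-p(t-s)}Nu(s)\,ds,\label{eq:duhamel}\\
e^{-\ka t}e^{\ka tA}u_0\leq u(t)\leq e^{-mt}e^{\ka tA}u_0,\qquad Av:=a*v.\label{eq:linear}
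\end{gather}
If $v\in C^1(\R_+;E)$ takes values in $E_\theta^+$, $\partial_tv\leq Hv$ and $v(0)\leq u_0$, then $v(t)\leq u(t)$ for all $t\geq0$.
\end{proposition}

This is well known, see \cite{FTh}; a proof is given in the Appendix. For the convergence to $\theta$, we assume in addition either that
\begin{gather}
v_j\to v\text{ locally uniformly in }E_\theta^+\ \Longrightarrow\ Gv_j\to Gv\text{ locally uniformly},\tag{A6}\label{A6}\\
G\text{ commutes with translations on }E_\theta^+,\tag{A7}\label{A7}\\
\text{for each constant }r\in(0,\theta),\text{ the constant }Gr\text{ is less than }\beta,\tag{A8}\label{A8}
\end{gather}
or that $H$ is approximated from below by operators of this kind:
\begin{equation}\tag{A12$'$}\label{A12}
\begin{gathered}
\text{there are }(a_n,\ka_n,G_n,\theta_n)\text{ satisfying \eqref{A1}--\eqref{A4} and \eqref{A6}--\eqref{A8}}\\
\text{in place of }(a,\ka,G,\theta),\text{ with }\theta\geq\theta_n\to\theta,\text{ such that}\\
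H_nv:=\ka_na_n*v-mv-v\,G_nv\leq Hv,\qquad v\in E_{\theta_n}^+.
\end{gathered}
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.5]{FKT}}]\label{le:G}
Under \eqref{A1} and \eqref{eq:Gcond}, the mapping \eqref{eq:G} satisfies \eqref{A2}--\eqref{A4} and \eqref{A6}--\eqref{A8}.
\end{lemma}

\subsection{General results}

\begin{definition}\label{def:classes}
Let $\Dd$ be the set of bounded measurable functions $b:\R_+\to(0,\infty)$ which are bounded away from $0$ on bounded intervals, decrease strictly to $0$ on some half-line, and satisfy $\int_0^\infty b(s)s^{d-1}ds<\infty$. Two such functions are \emph{log-equivalent} if the ratio of their logarithms tends to $1$ at infinity.

Let $\Hd$ be the set of $b\in\Dd$ such that
\begin{enumerate}[label=(\roman*)]
\item $b$ is long-tailed: $b(s+\tau)/b(s)\to1$ as $s\to\infty$, for each $\tau\geq0$;
\item $\log b$ is convex on some half-line;
\item $\int_0^\infty b(s)^{\alpha_0}s^{d-1}ds<\infty$ for some $\alpha_0\in(0,1)$.
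\end{enumerate}
\end{definition}

\begin{remark}\label{rem:classes}
The class $\Ed$ of \cite{FKT} consists of those $b\in\Dd$ which satisfy (i), (ii) and two more conditions. First, there are $\delta\in(0,1)$ and an increasing function $h$, with $s/2>h(s)\to\infty$, such that
\[
b(s\pm h(s))/b(s)\to1,\qquad b(h(s))\,s^{1+\delta}\to0,\qquad s\to\infty.
\]
Second, if $d>1$, then either $b(s)=M(1+s)^{-d-\nu}$ with $M,\nu>0$, or $b$ decays faster than every power. For $d>1$, the second condition gives (iii). For $d=1$, the first does, since $b(s)\leq b(h(s))\leq s^{-1-\delta}$ for large $s$. Hence $\Ed\subset\Hd$.

The inclusion is strict. For $b(s)=\exp(-s/\log s)$, the first limit above forces $h(s)=o(\log s)$, and then the second limit fails.
\end{remark}

Let $B_r(x)$ denote the ball with center $x$ and radius $r$, and put $\nabla(z):=\{y\in\X:y_j\leq z_j,\ 1\leq j\leq d\}$.

\begin{theorem}\label{thm:main}
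Let \eqref{A1}--\eqref{A4} hold, together with either \eqref{A6}--\eqref{A8} or \eqref{A12}. Let $b_1,b_2\in\Dd$ be log-equivalent to $b\in\Hd$, and let $a(x)\leq b_2(|x|)$. Let $u$ be the solution to \eqref{eq:main} with $u_0\in E_\theta^+$. Suppose that one of the following holds.
\begin{enumerate}
\item $a(x)\geq b_1(|x|)$ and, for some $\zeta>0$ and $z\in\X$,
\begin{enumerate}
\item $\zeta\1_{B_\zeta(z)}(x)\leq u_0(x)\leq b_2(|x|)$, or
\item $\zeta\1_{\nabla(z)}(x)\leq u_0(x)\leq\int_{\Delta(x)}b_2(|y|)\,dy$.
\end{enumerate}
\item The initial condition satisfies
\begin{enumerate}
\item $b_1(|x|)\leq u_0(x)\leq b_2(|x|)$, or
\item $\int_{\Delta(x)}b_1(|y|)\,dy\leq u_0(x)\leq\int_{\Delta(x)}b_2(|y|)\,dy$.
\end{enumerate}
\end{enumerate}
Then \eqref{eq:inner}--\eqref{eq:outer} hold for all $\eps\in(0,1)$, with $c$ given by \eqref{C1} in the cases {\rm1(a), 2(a)}, and by \eqref{C2} in the cases {\rm1(b), 2(b)}.
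\end{theorem}

\begin{remark}
To recover \cite[Theorem 2.9]{FKT}, take $(b_1,b_2)=(b_+,b^+)$ in its item~1 and $(b_1,b_2)=(b_\circ,b^\circ)$ in its item~2. Its hypothesis $u_0\not\equiv0$ means, by the convention of that paper, the lower bound in 1(a). Its assumption (A12) implies \eqref{A12}, and $\Ed\subset\Hd$. We do not need its assumptions (A5) and (A9)--(A11), which include positivity of $a$ near the origin, a finite first moment and zero mean. Nor do we need $b_1$ to be long-tailed or log-convex.
\end{remark}

\section{Scheme of the proof}\label{sec:scheme}

Fix $b\in\Hd$ and $\alpha_0$ as in Definition~\ref{def:classes}. We write $f\lesssim g$ if $f\leq Cg$ with $C$ independent of the space and time variables, and $f\asymp g$ if $f\lesssim g\lesssim f$.

Both \eqref{C1} and \eqref{C2} are convolutions. Let $\mu$ be the Dirac mass at $0$ in the first case, and the Lebesgue measure restricted to $\nabla(0)$ in the second. Put
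\[
c_\alpha:=b(|\cdot|)^\alpha*\mu,\qquad\alpha\geq\alpha_0.
\]
Then $c=c_1$, and each $c_\alpha$ is positive and bounded. With this notation, the two cases need not be distinguished until Subsection~\ref{subsec:general}.

\subsection{Upper estimates}

\begin{theorem}\label{thm:upper}
Let \eqref{A1}--\eqref{A4} hold and $u_0\in E_\theta^+$. Suppose that
\begin{equation}\label{eq:U}
a\lesssim b(|\cdot|)^\alpha\quad\text{and}\quad u_0\lesssim c_\alpha\qquad\text{for each }\alpha\in(\alpha_0,1).
\end{equation}
Then, for each $\eps\in(0,1)$, we have $u(x,t)\lesssim e^{-\eps\beta t/2}$ for $x\notin\La(t+\eps t)$. In particular, \eqref{eq:outer} holds.
\end{theorem}

In view of \eqref{eq:linear}, it is enough to find a weight $w\asymp c_\alpha$ with $a*w\leq(1+\delta)w$. We obtain it by shifting the argument of $b$ by a large $R$. Short jumps then hardly change $w$, while long jumps are controlled, uniformly in $R$, by Lemma~\ref{le:chord}.

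\subsection{Lower estimates}

\begin{theorem}\label{thm:lower}
Let \eqref{A1}--\eqref{A4} hold, together with either \eqref{A6}--\eqref{A8} or \eqref{A12}. Let $u_0\in E_\theta^+$, and suppose that
\begin{equation}\label{eq:L}
u_0+a*u_0\gtrsim c_\alpha\qquad\text{for each }\alpha>1.
\end{equation}
Then \eqref{eq:inner} holds for each $\eps\in(0,1)$.
\end{theorem}

The same weights, now with $\alpha>1$, give a sub-solution. It shows that the lower limit $\ell(\eps)$ of the infimum in \eqref{eq:inner} is positive. If $\ell$ took a value below $\theta$, the reaction would raise that value by a fixed amount at the cost of an arbitrarily small increase of $\eps$. This leads to a contradiction.

\section{Technical tools}\label{sec:tools}

\subsection{Weights constructed by long-tailed functions}

Choose $s_0\geq1$ such that $b$ is decreasing and log-convex on $(s_0-1,\infty)$, and set
\[
\psi(s):=-\log b(s_0+s),\qquad \omega_{\alpha,R}(x):=e^{-\alpha\psi(R+|x|)},\qquad s,R\geq0,\ \alpha\geq\alpha_0.
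\]
The function $\psi$ is increasing and concave. Its right derivative $\psi'$ is finite and non-increasing. Since $b$ is long-tailed,
\begin{equation}\label{eq:flat}
0\leq\psi'(R+1)\leq\psi(R+1)-\psi(R)\to0,\qquad R\to\infty.
\end{equation}

\begin{lemma}\label{le:slow}
For fixed $\alpha\geq\alpha_0$ and $R\geq0$, we have $\omega_{\alpha,R}\asymp b(|\cdot|)^\alpha$ and $\omega_{\alpha,R}*\mu\asymp c_\alpha$. Both $w=\omega_{\alpha,R}$ and $w=\omega_{\alpha,R}*\mu$ satisfy
\begin{equation}\label{eq:slow}
e^{-\alpha\psi'(R)|y|}\,w(x)\leq w(x-y)\leq e^{\alpha\psi'(R)|y|}\,w(x),\qquad x,y\in\X.
\end{equation}
In particular, for each $L>0$, we have $c_\alpha(x-y)\asymp c_\alpha(x)$ uniformly in $|y|\leq L$.
\end{lemma}

\begin{proof}
The ratio $b(s_0+R+s)/b(s)$ tends to $1$ as $s\to\infty$, and it is bounded away from $0$ and $\infty$ on bounded intervals. The function $x\mapsto\psi(R+|x|)$ is Lipschitz with constant $\psi'(R)$. This proves the claims for $\omega_{\alpha,R}$, and they are preserved by convolution with $\mu$.
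\end{proof}

\begin{lemma}\label{le:holder}
Put $\sigma(\alpha):=\dfrac{\alpha-\alpha_0}{1-\alpha_0}$, so that $\sigma(1)=1$. Then $c_\alpha\lesssim c^{\sigma(\alpha)}$ for $\alpha\in(\alpha_0,1)$, and $c_\alpha\gtrsim c^{\sigma(\alpha)}$ for $\alpha>1$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(\alpha)$. H\"older's inequality gives $c_\alpha\leq c^{\sigma}c_{\alpha_0}^{1-\sigma}$ in the first case, and $c\leq c_\alpha^{1/\sigma}c_{\alpha_0}^{1-1/\sigma}$ in the second. The function $c_{\alpha_0}$ is bounded.
\end{proof}

\subsection{A convolution inequality}

\begin{lemma}\label{le:chord}
Let $\alpha_0\leq\alpha<\gamma$. There is $M<\infty$, independent of $R\geq0$, such that
\[
\omega_{\gamma,0}*\omega_{\alpha,R}\leq M\,\omega_{\alpha,R}.
\]
\end{lemma}

\begin{proof}
Put $\tau:=1-\alpha/\gamma\in(0,1)$. For $y,z\in\X$ with $y\neq0$, let $r=|y|$, $s=|z|$ and $q=\tau\min\{r,s\}$. The interval $[q,r]$ has length at least $\alpha r/\gamma$. Each of its endpoints is at most the corresponding endpoint of $[R+s,R+s+r]$. Comparing the slopes of the chords of the concave increasing function $\psi$ over these two intervals, we get
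\[
\frac{\psi(R+s+r)-\psi(R+s)}{r}\leq\frac{\psi(r)-\psi(q)}{r-q}\leq\frac{\gamma}{\alpha}\cdot\frac{\psi(r)-\psi(q)}{r}.
\]
Since $|y+z|\leq r+s$, it follows that
\[
\frac{\omega_{\gamma,0}(y)\,\omega_{\alpha,R}(z)}{\omega_{\alpha,R}(y+z)}\leq e^{-\gamma\psi(q)}\leq\omega_{\gamma,0}(\tau y)+\omega_{\gamma,0}(\tau z).
\]
Take $z=x-y$ and integrate in $y$. This proves the claim with $M=2\tau^{-d}\int_\X\omega_{\gamma,0}(y)\,dy$, which is finite because $\gamma>\alpha_0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of upper estimates}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\alpha\in(\alpha_0,1)$ close to $1$ and $\delta>0$ small, so that
\begin{equation}\label{eq:choice}
\beta+\ka\delta-\sigma(\alpha)\beta(1+\eps)\leq-\eps\beta/2.
\end{equation}
Fix $\gamma\in(\alpha,1)$, and take $M$ from Lemma~\ref{le:chord}. By \eqref{eq:U}, applied with an exponent in $(\gamma,1)$, there is $L$ such that $a(y)\leq\frac{\delta}{2M}\omega_{\gamma,0}(y)$ for $|y|>L$. Use \eqref{eq:slow} for $|y|\leq L$ and Lemma~\ref{le:chord} for $|y|>L$. This gives
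\[
a*\omega_{\alpha,R}\leq\Bigl(e^{\alpha\psi'(R)L}+\frac\delta2\Bigr)\omega_{\alpha,R}\leq(1+\delta)\,\omega_{\alpha,R}
\]
for a sufficiently large $R$, by \eqref{eq:flat}.

Hence $w:=\omega_{\alpha,R}*\mu$ satisfies $Aw\leq(1+\delta)w$, and so $e^{\ka tA}w\leq e^{\ka(1+\delta)t}w$. Moreover, $u_0\lesssim c_\alpha\asymp w$. By \eqref{eq:linear} and Lemma~\ref{le:holder},
\[
u(x,t)\lesssim e^{(\beta+\ka\delta)t}w(x)\lesssim e^{(\beta+\ka\delta)t}c(x)^{\sigma(\alpha)}.
\]
Outside $\La(t+\eps t)$ we have $c<e^{-\beta(1+\eps)t}$, and \eqref{eq:choice} completes the proof.
\end{proof}

\subsection{Proofs of lower estimates}\label{subsec:lower}

The assumptions \eqref{A6}--\eqref{A8} and \eqref{A12} enter only through the next lemma. It says that a wide plateau below $\theta$ grows at its center.

\begin{lemma}\label{le:plateau}
Under the assumptions of Theorem~\ref{thm:lower}, for each $r\in(0,\theta)$ there are $r'\in(0,r)$, $L\geq1$ and $\eta>0$ such that
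\[
N\bigl(r'\1_{B_L(x)}\bigr)\geq pr+\eta\quad\text{on }B_1(x),\qquad\text{for all }x\in\X.
\]
\end{lemma}

\begin{proof}
Let \eqref{A6}--\eqref{A8} hold. As $L\to\infty$, the functions $H(r\1_{B_L(0)})$ converge uniformly on $B_1(0)$ to the constant $r(\beta-Gr)>0$. By translation invariance, there are $L\geq1$ and $\eta>0$ such that $H(r\1_{B_L(x)})\geq2\eta$ on $B_1(x)$ for all $x$. Under \eqref{A12}, the same inequality follows by applying this argument to some $H_n$ with $\theta_n>r$.

In both cases, $N(r\1_{B_L(x)})\geq pr+2\eta$ on $B_1(x)$. It remains to take $r'\in(0,r)$ with $K(r-r')\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\eps\in(0,1)$, put
\[
\ell(\eps):=\liminf_{t\to\infty}\ \essinf_{x\in\La(t-\eps t)}u(x,t)\in[0,\theta].
\]
The function $\ell$ is non-decreasing. We have to show that $\ell\equiv\theta$.

\smallskip\emph{Step 1: $\ell(\eps)>0$.}
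Choose $\alpha>1$ close to $1$ and $\delta>0$ small, so that
\[
\beta':=\beta-2\delta\geq\sigma(\alpha)\beta(1-\eps),
\]
and put $\la:=\min\{\theta,\delta/l\}$. By \eqref{eq:flat} and dominated convergence, we can fix $R$ such that
\begin{equation}\label{eq:mass}
\ka\int_\X a(y)e^{-\alpha\psi'(R)|y|}\,dy\geq\ka-\delta.
\end{equation}
By \eqref{eq:linear} and \eqref{eq:L}, $u(1)\geq e^{-\ka}(u_0+\ka\,a*u_0)\gtrsim c_\alpha$. Hence a small positive multiple $w$ of $\omega_{\alpha,R}*\mu$ satisfies $\la w\leq u(1)$. Define
\[
v(x,t):=\la\,\varphi\bigl(e^{\beta't}w(x)\bigr),\qquad\varphi(s):=\frac{s}{1+s}.
\]
Since $w$ is bounded, $v\in C^1(\R_+;E)$. Also $0\leq v\leq\la$, $v(0)\leq u(1)$ and $\partial_tv\leq\beta'v$.

The function $\varphi$ is increasing, and $\varphi(\vartheta s)\geq\vartheta\varphi(s)$ for $\vartheta\in[0,1]$. Therefore $v(\cdot,t)$ inherits the first inequality in \eqref{eq:slow}, and \eqref{eq:mass} gives $\ka\,a*v\geq(\ka-\delta)v$. By \eqref{A2} and \eqref{A3}, $Gv\leq l\la\leq\delta$. Thus
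\[
Hv\geq(\ka-\delta-m-\delta)v=\beta'v\geq\partial_tv.
\]
By Proposition~\ref{prop:basic} and Lemmas~\ref{le:slow} and~\ref{le:holder},
\[
u(x,t)\geq v(x,t-1)\gtrsim\min\bigl\{1,\,e^{\beta't}c(x)^{\sigma(\alpha)}\bigr\},\qquad t\geq1.
\]
On $\La(t-\eps t)$ this minimum equals $1$, by the choice of $\alpha$ and $\delta$. So $\ell(\eps)>0$.

\smallskip\emph{Step 2: $\ell(\eps)=\theta$.}
Fix $\eps_0\in(0,1)$, and put
\[
r:=\inf_{\eps_0<\eps<1}\ell(\eps)\geq\ell(\eps_0)>0.
\]
Suppose that $r<\theta$, and take $r',L,\eta$ from Lemma~\ref{le:plateau}. Let $\eps_0<\eps'<\eps<1$ and $T>0$. By Lemma~\ref{le:slow}, for all large $t$, all $x\in\La(t-\eps t)$ and all $y\in B_L(x)$,
\[
c(y)\geq C^{-1}e^{-\beta(1-\eps)t}\geq e^{-\beta(1-\eps')(t-T)},
\]
where $C$ does not depend on $t,x,y$. Hence $B_L(x)\subset\La(s-\eps's)$ for all $s\in[t-T,t]$. Since $\ell(\eps')\geq r>r'$, it follows that, for all large $t$ and all such $x$ and $s$,
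\[
u(s)\geq r'\1_{B_L(x)}.
\]
Now \eqref{eq:duhamel}, the inequality $Nu\geq0$, \eqref{A4} and Lemma~\ref{le:plateau} give
\[
u(t)\geq\int_{t-T}^te^{-p(t-s)}Nu(s)\,ds\geq\bigl(1-e^{-pT}\bigr)\Bigl(r+\frac\eta p\Bigr)\quad\text{on }B_1(x).
\]
Countably many of these balls cover $\La(t-\eps t)$. Letting $t\to\infty$ and then $T\to\infty$, we obtain $\ell(\eps)\geq r+\eta/p$ for every $\eps\in(\eps_0,1)$. This contradicts the definition of $r$. Thus $\ell=\theta$ on $(\eps_0,1)$, and $\eps_0$ was arbitrary.
\end{proof}

\subsection{Proofs of general results}\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it suffices to verify \eqref{eq:U} and \eqref{eq:L}. Log-equivalence for large $s$, together with the two-sided bounds on bounded intervals, gives
\[
b_2\lesssim b^\alpha\quad\text{for }\alpha\in(0,1),\qquad b_1\gtrsim b^\alpha\quad\text{for }\alpha>1.
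\]
In all four cases, $a\leq b_2(|\cdot|)$ and $u_0\leq b_2(|\cdot|)*\mu$. So \eqref{eq:U} holds.

Let $\alpha>1$. In the cases 2(a) and 2(b), $u_0\geq b_1(|\cdot|)*\mu\gtrsim c_\alpha$. In the cases 1(a) and 1(b), $a\gtrsim b(|\cdot|)^\alpha$, and therefore, respectively,
\[
(a*u_0)(x)\gtrsim\int_{B_\zeta(z)}c_\alpha(x-y)\,dy,\qquad (a*u_0)(x)\gtrsim c_\alpha(x-z).
\]
By Lemma~\ref{le:slow}, both right-hand sides are $\gtrsim c_\alpha(x)$. So \eqref{eq:L} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By Lemma~\ref{le:G}, we may apply Theorem~\ref{thm:main} with $b_1=b$ and $b_2=Cb$. Use its item~2 if $b=q_2$, and its item~1 if $b=q_1$. For 1(b), note that $\int_{\Delta(x)}q_2(|y|)\,dy\geq\int_{\Delta(0)}q_2(|y|)\,dy>0$ for $x\in\nabla(0)$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Equation \eqref{eq:main} reads $\partial_tu+pu=Nu$, which is equivalent to \eqref{eq:duhamel}. Since $0\leq Nv\leq p\theta$ on $E_\theta^+$, the right-hand side of \eqref{eq:duhamel} maps $C([0,T];E_\theta^+)$ into itself. It is a contraction if $KT<1$. Iteration gives existence and uniqueness for all times.

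By \eqref{A2}, $(\ka A-\ka)u\leq\partial_tu\leq(\ka A-m)u$. The operators $e^{\ka tA}$, $t\geq0$, are positive, so variation of constants yields \eqref{eq:linear}.

For the comparison, put $f(t):=e^{pt}\|(v(t)-u(t))^+\|$. By \eqref{A4},
\[
\partial_t\bigl(e^{pt}(v-u)\bigr)\leq e^{pt}(Nv-Nu)\leq e^{pt}\bigl(N\max\{u,v\}-Nu\bigr)\leq Kf(t).
\]
Hence $f(t)\leq K\int_0^tf(s)\,ds$, and $f\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:G}]
We follow the computation in \cite{FKT}. The properties \eqref{A2}, \eqref{A3}, \eqref{A7} and \eqref{A8} can be read off \eqref{eq:G} and \eqref{eq:Gcond}. Convolution with $a^-$ preserves locally uniform convergence of bounded sequences, which gives \eqref{A6}. Let $l_g$ be a Lipschitz constant of $g$. For $0\leq v\leq w\leq\theta$,
\begin{align*}
w\,Gw-v\,Gv&=(w-v)Gw+v(Gw-Gv)\\
&\leq(\beta+\theta l_g)(w-v)+(1-\xi)k\beta\,a^-*(w-v).
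\end{align*}
By \eqref{eq:Gcond}, the last term is at most $\ka\,a*(w-v)$. So \eqref{A4} holds with $p=\ka+\theta l_g$.
\end{proof}

\end{document}
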